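\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\MD}{\mathcal M_{\mathrm{Dol}}}
\newcommand{\MB}{\mathcal M_{\mathrm B}}
\newcommand{\MBbar}{\overline{\mathcal M}_{\mathrm B}}
\newcommand{\MBt}{\widetilde{\mathcal M}_{\mathrm B}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[$P=W$ by counting lines]{$P=W$ for Painlev\'e spaces by counting affine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
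We give a short proof of Szab\'o's theorem that the perverse polynomial of a Painlev\'e Dolbeault space equals the weight polynomial of the corresponding wild character variety. Both are $1+uqt^2+q^2t^2$, where $u$ is the number of untwisted poles. We deduce that every homeomorphism between the two spaces matches the filtrations and satisfies the Geometric $P=W$ conjecture.
\end{abstract}

\maketitle

\section*{Introduction and statement of results}

Fix one of the nine Painlev\'e types $X$ of Table~\ref{table}. Two smooth complex surfaces are attached to it. The Dolbeault space $\MD=\MD^{PX}$ parameterizes rank $2$ meromorphic Higgs bundles on $\CP1$, and its Hitchin map $h\colon\MD\to Y=\C$ defines a perverse Leray filtration $P$ on its cohomology. The Betti space $\MB=\MB^{PX}$ is an affine cubic surface \cite{PS}, whose cohomology has Deligne's weight filtration $W$. With rational coefficients understood, put
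\begin{align*}
PH^{PX}(q,t)&=\sum_{i,k}\dim \Gr^P_iH^k(\MD)\,q^it^k,\\
WH^{PX}(q,t)&=\sum_{i,k}\dim \Gr^W_{2i}H^k(\MB)\,q^it^k .
\end{align*}
The $P=W$ conjecture of M.~de~Cataldo, T.~Hausel and L.~Migliorini \cite{dCHM}, extended to irregular singularities in \cite{HMW}, predicts that such polynomials coincide. For the Painlev\'e spaces this is the main theorem of Sz.~Szab\'o's paper \cite{Sz}. We prove it again, in the following form.

\begin{theorem}\label{thm:PW}
Let $u$ be the number of untwisted poles of the Higgs field, logarithmic poles included. For every $X$,
$$
PH^{PX}(q,t)=WH^{PX}(q,t)=1+u\,qt^2+q^2t^2 .
$$
\end{theorem}

The hypotheses are those of \cite{Sz}: the parabolic weights are generic and the cubic is smooth. Twisted poles and residues with equal eigenvalues are allowed.

The proof in \cite{Sz} compactifies both spaces. On the Dolbeault side it rests on the analysis of elliptic pencils in \cite{ISS1,ISS2,ISS3} and on a study of sheaves on singular spectral curves, by Kodaira type. On the Betti side it classifies and resolves the singularities at infinity of each cubic, then computes the weight spectral sequence. We use none of this. Instead we project $\MD$ to $\CP1$ and $\MB$ to $\C^2$. Each projection splits the surface into an elementary open set and some affine lines, and the exact sequence of a pair gives the cohomology. Two cases are handled separately, in a few lines each. One is the cubic of type $VI$. The other consists of the special untwisted parameters for which a spectral curve is not integral; only there does the proof use the non-abelian Hodge diffeomorphism.

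The remaining results of \cite{Sz} follow with little more work. Let $\MBt$ be a resolution of the projective closure of $\MB$ whose boundary $B=\MBt\setminus\MB$ has simple normal crossings, any two components meeting at most once. Let $\NN$ be the nerve of $B$, and let $\phi\colon T\to|\NN|$ be the map given by a partition of unity on a neighbourhood $T$ of $B$ (see Section~\ref{sec:geometric}).

\begin{theorem}\label{thm:more}
The space $|\NN|$ is homotopy equivalent to $S^1$. Moreover, every homeomorphism $\psi\colon\MD\to\MB$ has the following properties.
\begin{enumerate}
\item $\psi^*W_{2i}=\psi^*W_{2i+1}=P_i$ for all $i$.
\item For $R\gg0$ and $Y^\times=\{y\in Y:|y|>R\}$, there is a homotopy equivalence $Y^\times\to|\NN|$ making the square
$$
\xymatrix{h^{-1}(Y^\times)\ar[r]^-{\psi}\ar[d]_h & T\setminus B\ar[d]^{\phi}\\
Y^\times\ar[r] & |\NN|}
$$
commute up to homotopy.
\end{enumerate}
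\end{theorem}

Part (2) is the Geometric $P=W$ conjecture of \cite{KNPS,Sim}. As in \cite{Sz}, no map $\psi$ is constructed in the twisted cases, and Theorem~\ref{thm:PW} does not need one there.

Several ingredients come from earlier work. Our coordinates on $\MD$ are the classical separated variables; for $\OO(2)$-valued Higgs bundles of odd degree, the identification of the moduli space with the universal spectral curve is due to S.~Rayan \cite{Ray}. A.~Mellit \cite[Section~2]{Mel} computes the cohomology of the cubic of type $VI$ by the exact sequence of our Lemma~\ref{lem:lines}, and related toric models of all types appear in \cite{BHOS}. The untwisted weight polynomials were obtained in \cite{HMW}. The use of the flag description \cite{dCM} of $P$ is suggested in a remark of \cite{Sz}. Comparing $P$ and $W$ through compactly supported cohomology is an idea of Z.~Zhang \cite{Zh}, who applied it to cluster surfaces; see also A.~Harder \cite{Har} for log Calabi--Yau surfaces. A.~N\'emethi and Sz.~Szab\'o \cite{NS} showed that part (2) follows from the topology at infinity alone. They use the compactifications of \cite{Sz} and plumbing calculus, which we replace by the Hodge index theorem.

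Section~\ref{sec:prep} describes the spaces and proves the lemma common to both sides. Sections~\ref{sec:perverse} and~\ref{sec:weight} compute the two polynomials, which proves Theorem~\ref{thm:PW}. Sections~\ref{sec:match} and~\ref{sec:geometric} prove Theorem~\ref{thm:more}.

\section{Preliminary material}\label{sec:prep}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|l|}
\hline
$X$ & poles & $u$ & $Q$\\
\hline\hline
$VI$ & $p_1+p_2+p_3+p_4$ & $4$ & $x_1^2+x_2^2+x_3^2+{*}x_1+{*}x_2+{*}x_3+{*}$\\
\hline
$V$ & $2p_1+p_2+p_3$ & $3$ & $x_1^2+x_2^2+{*}x_1+{*}x_2+{\bullet}x_3+{*}$\\
$IV$ & $3p_1+p_2$ & $2$ & $x_1^2+{*}x_1+{\bullet}x_2+{\bullet}x_3+{*}$\\
$II$ & $4p_1$ or $\frac52p_1+p_2$ & $1$ & ${\bullet}x_1+{\bullet}x_2+{\bullet}x_3+{*}$\\
\hline
$V_{\deg}$ & $\frac32p_1+p_2+p_3$ & $2$ & $x_1^2+x_2^2+{*}x_1+{*}x_2+{\bullet}$\\
$III(D6)$ & $2p_1+2p_2$ & $2$ & $x_1^2+x_2^2+{*}x_1+{*}x_2+{\bullet}$\\
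$III(D7)$ & $\frac32p_1+2p_2$ & $1$ & $x_1^2+x_2^2+{\bullet}x_1+x_2$\\
$III(D8)$ & $\frac32p_1+\frac32p_2$ & $0$ & $x_1^2+x_2^2+x_2$\\
$I$ & $\frac72p_1$ & $0$ & $x_1+x_2+1$\\
\hline
\end{tabular}
\medskip
\caption{The Painlev\'e types. Half-integer orders mark twisted poles. Each $\bullet$ is a non-zero constant and each $*$ is a constant that may vanish.}
\label{table}
\end{table}

\subsection{Dolbeault spaces}

Let $D=\sum_{i=1}^n m_ip_i$ be the divisor of degree $4$ on $\CP1$ obtained by rounding up the orders in Table~\ref{table}, and let $L=K_{\CP1}(D)\cong\OO(2)$. We consider rank $2$ bundles $\E$ of fixed odd degree with a Higgs field $\theta\colon\E\to\E\otimes L$. At an irregular pole ($m_i>1$) the polar part of $\theta$ is prescribed up to a change of trivialization. Either its leading term has distinct eigenvalues, or the pole is twisted: the eigenvalues of the traceless part of $\theta$ have a pole of order $m_i-\frac12$. At a logarithmic pole ($m_i=1$) the eigenvalues of the residue are prescribed, and the data include an eigenline $\ell_i$ for a chosen eigenvalue $\lambda_i$.

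These conditions can be expressed through the determinant. Twisting by a line bundle, we take $\deg\E=1$. The polar parts determine $\tr\theta$, so after subtracting a scalar we take $\tr\theta=0$. They also determine the restriction to $D$ of $\det\theta\in H^0(L^2)$. Hence
\begin{equation}\label{eq:det}
-\det\theta=\sigma_y:=\sigma_0+y\delta\qquad\text{for some }y\in Y=\C,
\end{equation}
where $\sigma_0$ is a fixed binary quartic and $\delta$ is a quartic with divisor $D$. Each pole is of exactly one of three kinds:
\begin{itemize}
\item[(a)] $\sigma_0(p_i)\neq0$ (untwisted, with distinct eigenvalues);
\item[(b)] $m_i>1$ and every $\sigma_y$ has a simple zero at $p_i$ (twisted);
\item[(c)] $m_i=1$ and $\sigma_0(p_i)=0$ (logarithmic, with equal eigenvalues).
\end{itemize}
Conversely, a traceless $\theta$ satisfying \eqref{eq:det} has the prescribed local form. At a logarithmic pole this is clear. At an irregular pole $\theta(p_i)\neq0$, because $\det\theta$ vanishes there to order at most $1$. So $\theta$ has a cyclic vector near $p_i$ and is conjugate to the companion matrix $\left(\begin{smallmatrix}0&\sigma_y\\1&0\end{smallmatrix}\right)$, whose restriction to $m_ip_i$ does not depend on $y$.

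Thus $\MD$ is the moduli space of triples $(\E,\theta,\{\ell_i\})$ with $\deg\E=1$, $\tr\theta=0$ and \eqref{eq:det} that are stable for fixed generic parabolic weights, and $h$ is the function $y$. We only need to know that stability is a condition on the $\theta$-invariant line subbundles of $\E$. By \cite{Yok}, semistable parabolic $L$-valued Higgs bundles have a quasi-projective moduli space on which the characteristic polynomial is a proper map. Our conditions are closed, so $\MD$ is quasi-projective and $h$ is proper.

\subsection{Betti spaces}\label{ssec:Betti}

The space $\MB$ is the cubic surface
$$
f:=x_1x_2x_3+Q(x_1,x_2,x_3)=0
$$
in $\C^3$, with parameters for which it is smooth. The polynomials $Q$ are those of \cite{PS}, with the corrected equation for $III(D8)$ adopted in \cite{Sz}. We use only their shape, recorded in Table~\ref{table}.

If no pole is twisted, then $\MD$ is smooth, and non-abelian Hodge theory \cite{BB} followed by the Riemann--Hilbert correspondence \cite{PS} is a diffeomorphism from $\MD$ to the Betti space with corresponding parameters. This is the correspondence to which the theorem of \cite{Sz} refers.

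\subsection{Adding affine lines}

Let $Z$ be a closed curve in a smooth algebraic surface $M$, and let $U=M\setminus Z$. We say that $Z$ is \emph{paved by $r$ lines} if there are closed subsets $\emptyset=Z_0\subset\dots\subset Z_r=Z$ with $Z_j\setminus Z_{j-1}\cong\C$. A \emph{meridian} at $m\in Z$ is the boundary of a small holomorphic disc that meets $Z$ only in its centre $m$. If a function is holomorphic near $m$ and has no zero off $Z$, then its winding number along a meridian is positive if it vanishes at $m$, and zero otherwise.

\begin{lem}\label{lem:lines}
Suppose that $Z$ is paved by $r$ lines, that $U$ is affine and connected, and that meridians span $H_1(U)$. Then $M$ is connected, $H^k(M)=0$ for $k\neq0,2$, and there is an exact sequence of mixed Hodge structures
$$
0\to\Q(-1)^{r-b_1(U)}\to H^2(M)\to H^2(U)\to0 .
$$
\end{lem}

\begin{proof}
By induction on $r$, the group $H^k_c(Z)$ is $\Q(-1)^r$ for $k=2$ and zero otherwise. By duality the same holds for $H^k(M,U)\cong H^{4-k}_c(Z)^\vee(-2)$. The sequence of the pair therefore gives $H^k(M)=H^k(U)$ for $k\neq1,2$, and
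$$
0\to H^1(M)\to H^1(U)\to\Q(-1)^r\to H^2(M)\to H^2(U)\to0 .
$$
Meridians bound in $M$, so the injection $H^1(M)\to H^1(U)$ is zero. Finally, $H^k(U)=0$ for $k>2$ since $U$ is affine.
\end{proof}

\section{The perverse polynomial}\label{sec:perverse}

\begin{prop}\label{prop:Dol}
We have $PH^{PX}(q,t)=1+u\,qt^2+q^2t^2$. A general fibre $F$ of $h$ is connected, and $P_1H^2(\MD)$ is the kernel of restriction to $F$.
\end{prop}

The base points of the pencil $\sigma_y$ are the poles of kinds (b) and (c), and a general member vanishes simply there. By Bertini's theorem, a general $\sigma_y$ has four simple zeros. In particular,
$$
Y^\circ=\{y\in Y:\ \sigma_y\text{ is not the square of a section of }L\}
$$
has finite complement. If some pole is twisted, then $Y^\circ=Y$.

\begin{lem}\label{lem:model}
The traceless pairs $(\E,\theta)$ of degree $1$ satisfying \eqref{eq:det} with $y\in Y^\circ$ have no invariant line subbundle, and their moduli space is
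$$
S=\{(z,w,y):\ z\in\CP1,\ w\in L_z,\ y\in Y^\circ,\ w^2=\sigma_y(z)\}.
$$
\end{lem}

\begin{proof}
On an invariant line subbundle $\theta$ would act by a square root of $\sigma_y$, so there is none. Write
$$
\E=\OO(k)\oplus\OO(1-k)\quad(k\geq1),\qquad
\theta=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.
$$
As $\OO(k)$ is not invariant, $c\in H^0(\OO(3-2k))$ is non-zero. Hence $k=1$, and $a,b,c$ are forms of degrees $2,3,1$ with $a^2+bc=\sigma_y$. The automorphisms of $\E$ act by $(a,c)\mapsto(a+sc,\mu c)$, with $s$ any linear form and $\mu\in\C^\times$. So the orbits of pairs $(a,c)$ are classified by the zero $z$ of $c$ and the value $w=a(z)$. Given $a,c$ and $y$, the form $b$ exists if and only if $w^2=\sigma_y(z)$, and it is then unique.

The subbundle $\OO(1)\subset\E$ is canonical, so $(z,w,y)$ varies algebraically in families. So does the inverse, which in an affine coordinate $x$ on $\CP1$ is
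\begin{equation}\label{eq:normal}
\theta(x)=\begin{pmatrix}w&\dfrac{\sigma_y(x)-\sigma_y(z)}{x-z}\\[2mm]x-z&-w\end{pmatrix}.
\end{equation}
\end{proof}

Stability is therefore automatic over $Y^\circ$, and $h^{-1}(Y^\circ)$ arises from $S$ by adding the lines $\ell_i$. The line $\ell_i$ is determined by $\theta$ unless $\theta(p_i)=0$, which can happen only if $p_i$ is of kind (c) and $z=p_i$. If $\sigma_y$ has four simple zeros, then $\theta$ vanishes nowhere. So a general fibre $F$ is the smooth connected double cover $w^2=\sigma_y(z)$ of $\CP1$.

\begin{lem}\label{lem:Betti numbers}
The non-zero Betti numbers of $\MD$ are $b_0=1$ and $b_2=u+1$.
\end{lem}

\begin{proof}
Suppose first that $Y^\circ=Y$. Consider the map $z\colon\MD\to\CP1$, let $Z$ be the preimage of $\{p_1,\dots,p_n\}$, and let $U=\MD\setminus Z$. Where $\delta(z)\neq0$, the equation of $S$ can be solved for $y$. Hence $U$ is the total space of $L$ over $\CP1\setminus\{p_1,\dots,p_n\}$. It is smooth, affine and connected, with $b_1(U)=n-1$ and $H^2(U)=0$. We now look near $z=p_i$, according to the kind of the pole.
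\begin{itemize}
\item[(a)] The surface is smooth because $w\neq0$. The fibre over $p_i$ consists of the two affine lines $w=\pm\sqrt{\sigma_0(p_i)}$, with coordinate $y$.
\item[(b)] The surface is smooth because $\sigma_y'(p_i)\neq0$. The fibre is the single affine line $w=0$.
\item[(c)] Place $p_i$ at $x=0$ and put $v=\sigma_y(z)/z$. Since $\delta'(0)\neq0$, we may use $v$ in place of $y$ near $z=0$. The equation of $S$ becomes $w^2=zv$, and \eqref{eq:normal} gives
$$
\theta(0)=\begin{pmatrix}w&v\\-z&-w\end{pmatrix}.
$$
So near $z=0$ the space $\MD$ coincides with $\{(A,\ell)\in\mathfrak{sl}_2\times\CP1: A\ell=0\}$. This is a line bundle over $\CP1$, hence smooth. The fibre $z=0$ is paved by the two lines $\{\ell=[1:0]\}$ and $\{A=0,\ \ell\neq[1:0]\}$.
\end{itemize}
Thus $\MD$ is smooth and $Z$ is paved by $n+u$ lines. A meridian over $p_i$ projects to a positive multiple of a small loop around $p_i$, so meridians span $H_1(U)$. Lemma~\ref{lem:lines} gives the assertion, with $b_2=(n+u)-(n-1)$.

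If $Y^\circ\neq Y$, then no pole is twisted, so $\MD$ is diffeomorphic to $\MB$ (Subsection~\ref{ssec:Betti}). The Betti numbers are then given by Proposition~\ref{prop:Betti}, whose proof is independent of this section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Dol}]
In the normalization of \cite{dCHM,Sz}, $P_iH^k(\MD)$ is the image of $\HH^k(Y,{}^{p}\tau_{\leq i+1}Rh_*\Q)$. Since the base is a line, \cite[Theorem~4.1.1]{dCM} reads
\begin{equation}\label{eq:flag}
P_{k-2}H^k=0,\quad P_{k-1}H^k=\Ker\bigl(H^k(\MD)\to H^k(F)\bigr),\quad P_kH^k=H^k .
\end{equation}
We recall the reason. By Artin vanishing, a perverse sheaf on $\C$ has hypercohomology only in degrees $-1$ and $0$. The perverse Leray spectral sequence thus reduces to
$$
0\to\HH^0(Y,{}^pR^kh_*\Q)\to H^k(\MD)\to\HH^{-1}(Y,{}^pR^{k+1}h_*\Q)\to0,
$$
with outer terms $\Gr^P_{k-1}$ and $\Gr^P_k$. The last term injects into the general stalk $H^k(F)$, because the cohomology sheaf $\mathcal H^{-1}$ of a perverse sheaf has no section with finite support. This gives \eqref{eq:flag}.

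An ample class has positive degree on $F$, so $H^2(\MD)\to H^2(F)=\Q$ is onto. The proposition now follows from \eqref{eq:flag} and Lemma~\ref{lem:Betti numbers}.
\end{proof}

\section{The weight polynomial}\label{sec:weight}

\begin{prop}\label{prop:Betti}
The surface $\MB$ is connected, $H^k(\MB)=0$ for $k\neq0,2$, and there is an exact sequence of mixed Hodge structures
$$
0\to\Q(-1)^u\to H^2(\MB)\to\Q(-2)\to0 .
$$
In particular, $WH^{PX}(q,t)=1+u\,qt^2+q^2t^2$.
\end{prop}

For $X\neq VI$ the equation is linear in $x_3$:
$$
f=(x_1x_2+\kappa)\,x_3+g(x_1,x_2),\qquad\kappa\in\C .
$$
Let $C\subset\C^2$ be the conic $x_1x_2+\kappa=0$, and let $\Sigma$ be the set of zeros of $g$ on $C$. Forgetting $x_3$ decomposes $\MB$ into
$$
U\cong\C^2\setminus C\qquad\text{and}\qquad Z=\Sigma\times\C .
$$
The set $U$ is affine and connected. By Lemma~\ref{lem:lines}, it suffices to check that $H^2(U)=\Q(-2)$, that $\#\Sigma=u+b_1(U)$, and that meridians span $H_1(U)$.

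To count $\Sigma$, note that a zero $p$ of $g|_C$ at a smooth point of $C$ is simple. Otherwise $dg=-\xi\,d(x_1x_2)$ at $p$ for some $\xi\in\C$, and $df$ would vanish at the point $(p,\xi)$ of $\MB$.

\subsection{Cases $X=V,\ IV,\ II$}

Here $\kappa\neq0$, so $C\cong\C^\times$. The Gysin sequence gives $H^k(U)\cong H^{k-1}(C)(-1)$ for $k\geq1$, whence $b_1(U)=1$ and $H^2(U)=\Q(-2)$. The function $g|_C=g(x_1,-\kappa/x_1)$ is a Laurent polynomial with extreme exponents $(-2,2)$, $(-1,2)$, $(-1,1)$ respectively. So $\#\Sigma=4,3,2$, which is $u+1$. Any meridian spans $H_1(U)$, since $x_1x_2+\kappa$ has positive winding number along it.

\subsection{Cases $X=V_{\deg},\ III(D6),\ III(D7),\ III(D8),\ I$}

Here $\kappa=0$, so $C$ is the union of the axes and $U=(\C^\times)^2$. Thus $b_1(U)=2$ and $H^2(U)=\Q(-2)$. By Table~\ref{table}, the set $\Sigma$ consists of
\begin{itemize}
\item two non-zero points on each axis, for $V_{\deg}$ and $III(D6)$;
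\item the origin and one non-zero point on each axis, for $III(D7)$;
\item the origin and $(0,-1)$, for $III(D8)$;
\item $(-1,0)$ and $(0,-1)$, for $I$.
\end{itemize}
So $\#\Sigma=u+2$. In each case $\Sigma$ has a point with $x_1=0\neq x_2$ and a point with $x_2=0$. Along meridians over these points, $(x_1,x_2)$ has winding numbers $(j,0)$ and $(k,l)$ with $j,l>0$. These meridians span $H_1(U)$.

\subsection{Case $X=VI$}

The projective closure $\MBbar$ has equation
$$
x_1x_2x_3+x_0(x_1^2+x_2^2+x_3^2)+x_0^2(\cdots)=0 .
$$
A singular point with $x_0=0$ would satisfy $x_1x_2=x_2x_3=x_3x_1=x_1^2+x_2^2+x_3^2=0$, which is impossible. So $\MBbar$ is a smooth cubic surface. It has no odd cohomology, and $H^2(\MBbar)=\Q(-1)^7$.

The boundary $\Delta$ is a triangle of lines, with $H^1(\Delta)=\Q(0)$ and $H^2(\Delta)=\Q(-1)^3$. Its intersection matrix has entries $-1$ on the diagonal and $1$ elsewhere, hence determinant $4$. Therefore $H^2(\MBbar)\to H^2(\Delta)$ is onto. The sequence of the pair $(\MBbar,\Delta)$ gives $H^k_c(\MB)=0$ for $k\neq2,4$, $H^4_c(\MB)=\Q(-2)$, and
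$$
0\to\Q(0)\to H^2_c(\MB)\to\Q(-1)^4\to0 .
$$
Poincar\'e duality turns this into the assertion of Proposition~\ref{prop:Betti}.

Propositions~\ref{prop:Dol} and~\ref{prop:Betti} together prove Theorem~\ref{thm:PW}. \qed

\section{Matching the filtrations}\label{sec:match}

\begin{lem}\label{lem:interior}
We have $W_2H^2(\MB)=\im\bigl(H^2_c(\MB)\to H^2(\MB)\bigr)$.
\end{lem}

\begin{proof}
By \cite[Corollaire~3.2.17]{Del}, $W_2H^2(\MB)$ is the image of $H^2(\MBt)$. Let $V\subset H^2(\MBt)$ be the span of the components of $B$. It restricts to zero on $\MB$. Its orthogonal $V^\perp$ is the kernel of restriction to $B$, that is, the image of $H^2_c(\MB)$. So it suffices to show that $H^2(\MBt)=V\oplus V^\perp$, or equivalently that $V\cap V^\perp=0$.

The pull-back $\eta$ of the plane at infinity lies in $V$, and $\eta^2=3$. An element $v\in V\cap V^\perp$ is a rational divisor class with $v\cdot\eta=v^2=0$. It vanishes by the Hodge index theorem.
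\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}\,(1)]
By Lemma~\ref{lem:interior}, every class in $\psi^*W_2H^2(\MB)$ comes from $H^2_c(\MD)$. Such a class vanishes on $h^{-1}(y)$ for large $|y|$, so
$$
\psi^*W_2H^2(\MB)\subset P_1H^2(\MD).
$$
Both sides have dimension $u$, so they are equal. The other steps agree by Propositions~\ref{prop:Dol} and~\ref{prop:Betti}: on $H^2$ we have $P_0=W_1=0$, $W_2=W_3$ and $P_2=W_4=H^2$, while $H^0$ has perversity and weight $0$.
\end{proof}

\section{The Geometric $P=W$ statement}\label{sec:geometric}

Since $H^1_c(\MB)\cong H^3(\MB)^\vee=0$, the divisor $B$ is connected. The top weight piece $\Gr^W_4H^2(\MB)$ is isomorphic to $H_1(|\NN|)$ \cite[Section~3.2]{Del}, and it has dimension $1$. So $\NN$ is a connected graph with exactly one cycle, and $|\NN|\simeq S^1$.

Choose tubular neighbourhoods $T_j$ of the components $B_j$ of $B$ that have the same nerve as the $B_j$. Take them so thin that, for $k\neq j$, the set $T_k\cap B_j$ is empty or a small disc around $B_k\cap B_j$. Put $T=\bigcup T_j$. The barycentric coordinates of $\phi\colon T\to|\NN|$ are a partition of unity subordinate to this cover.

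\begin{proof}[Proof of Theorem~\ref{thm:more}\,(2)]
Let $E=h^{-1}(Y^\times)$, with $R$ so large that $h\colon E\to Y^\times$ is a fibre bundle and $\psi(E)\subset T$. As $R$ grows, the compact sets $\MD\setminus E$ exhaust $\MD$, and the inclusions between the sets $E$ are homotopy equivalences. Hence $H^2_c(\MD)=H^2(\MD,E)$. Since $H^1(\MD)=0$, we get
$$
H^1(E)\cong\Ker\bigl(H^2_c(\MD)\to H^2(\MD)\bigr).
$$
The source of this map has dimension $u+1$. Its image has dimension $u$, by Lemma~\ref{lem:interior} transported by $\psi$. So the group $H^1(E,\Z)$ of homotopy classes of maps $E\to S^1$, which is finitely generated and torsion-free, is infinite cyclic. A map that is onto on $\pi_1$ represents a generator.

The map $h\colon E\to Y^\times\simeq S^1$ is onto on $\pi_1$, because its fibres are connected. To treat $\phi\circ\psi$, choose a loop in $B$ that runs once through the components forming the cycle of $\NN$, and enters a disc $T_k\cap B_j$ only to pass between $B_j$ and $B_k$. Its image under $\phi$ generates $\pi_1(|\NN|)$. The set $\psi(E)\cup B$ is an open neighbourhood of $B$ in $T$, and $B$ has real codimension $2$. A small homotopy therefore moves the loop into $\psi(E)$. Thus $\phi\circ\psi\colon E\to|\NN|\simeq S^1$ is also onto on $\pi_1$.

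The classes of $h$ and $\phi\circ\psi$ consequently agree up to sign. The sign is absorbed in the choice of the homotopy equivalence $Y^\times\to|\NN|$.
\end{proof}

\end{document}
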